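\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sol}{\mathcal{T}}
\newcommand{\leak}{\mathcal{L}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\title{A recursive construction of a universal total anomalous dissipator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

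\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Hess-Childs and Rowan: for each $\alpha\in(0,1)$ there is an incompressible $C^\alpha$ flow on $\T^2$ under which every mean-zero passive scalar is totally dissipated by time $1$ as the diffusivity $\kappa$ vanishes, at an algebraic rate that is uniform in the data. The flow is assembled recursively from one Lipschitz building block, a slightly corrected quarter turn of a square. The proof uses no perfect mixer and no stochastic analysis. It yields any prescribed power of $\kappa$ and any prescribed number of time derivatives.
\end{abstract}

\section{Introduction}

Let $V$ be a divergence-free vector field on $[0,1]\times\T^2$, let $\kappa>0$, and let $\theta^\kappa$ be the passive scalar determined by
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t\theta^\kappa-\kappa\Delta\theta^\kappa+V\cdot\nabla\theta^\kappa=0&\text{in }(0,1)\times\T^2,\\
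\theta^\kappa(0,\cdot)=\theta_0&\text{on }\T^2.
\end{cases}
\end{equation}
The datum $\theta_0$ may be any element of $TV(\T^2)$, the finite signed measures with the total variation norm. To match~\cite{HR25a} we take $\T^2:=\R^2/(\sqrt2\,\Z\times\Z)$, but the aspect ratio plays no role. We prove the following.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, $k\in\N$, and $\gamma>0$. There are a divergence-free field $V\in C^k([0,1],C^\alpha(\T^2))$ and a constant $C(\alpha,k,\gamma)$ such that, for every $\kappa>0$ and every mean-zero $\theta_0\in TV(\T^2)$, the solution of~\eqref{eq:main} obeys
\[
\|\theta^\kappa(1,\cdot)\|_{L^\infty(\T^2)}\leq C\kappa^{\gamma}\|\theta_0\|_{TV(\T^2)}.
\]
\end{theorem}

Choosing $k>\frac{\alpha}{1-\alpha}$ and $\gamma=\frac{(1-\alpha)^2}{72}$ gives the main theorem of Hess-Childs and Rowan.

\begin{corollary}[{\cite[Theorem 1.1]{HR25a}}]\label{cor:HR}
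For each $\alpha\in(0,1)$ there are a divergence-free field $V\in L^\infty([0,1],C^\alpha(\T^2))\cap C^{\frac{\alpha}{1-\alpha}}([0,1],L^\infty(\T^2))$ and a constant $C(\alpha)$ such that, for every $\kappa>0$ and every mean-zero $\theta_0\in TV(\T^2)$,
\[
\|\theta^\kappa(1,\cdot)\|_{L^1(\T^2)}\leq C\kappa^{\frac{(1-\alpha)^2}{72}}\|\theta_0\|_{TV(\T^2)}.
\]
\end{corollary}

\subsection{Background}

A solution of~\eqref{eq:main} loses its energy $\frac12\|\theta^\kappa\|_{L^2}^2$ at the rate $\kappa\|\nabla\theta^\kappa\|_{L^2}^2$. For Lipschitz $V$ and a fixed $L^2$ datum, the total loss tends to zero with $\kappa$. A rougher field can create gradients so quickly that a definite loss survives in the limit. This is \emph{anomalous dissipation}, a basic postulate of the theory of scalar turbulence. Corollary~\ref{cor:HR} describes its extreme form, in which a single field removes all of the energy from all mean-zero data.

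\subsection{Previous work}

\subsubsection{Examples of anomalous and total dissipation}

The first deterministic example of anomalous dissipation is due to Drivas, Elgindi, Iyer, and Jeong~\cite{DEIJ22}. Later examples use flows that mix up to a singular time~\cite{CCS23,EL24,LLT26}, iterated homogenization~\cite{AV25,BSW26}, or a kinematic model of turbulence~\cite{FM26}. These works show that a positive part of the energy is lost.

Total dissipation of all data by a H\"older field was obtained in~\cite{HR25a}. That proof starts from the quasi-self-similar perfect mixer of Alberti, Crippa, and Mazzucato~\cite[Section 8]{ACM19}. It shows that this mixer totally dissipates the indicator of half of a box, with errors controlled by the boundary data, and then tiles rescaled copies of it to merge neighboring cells, from small scales to large. The sequel~\cite{HR25b} modifies the construction, obtains the exponent $(1-\alpha)^2/12$ by largely the same ideas, and establishes several finer turbulent phenomena. We know of no other proof.

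\subsubsection{Sources of the ideas used here}

From~\cite{HR25a} we take the plan of passing from averages on a fine grid to averages on a coarse one, the pauses during which only diffusion acts, and the exchange of an algebraic rate for better norms by heat smoothing. Repeating a dissipator to compound its effect appears in~\cite[Corollary 1.2]{HR25b}.

Quarter turns of squares and rectangles are a classical mixing device~\cite{Dep03,YZ17,EZ19,HT23}. Exact area constraints are enforced in~\cite{YZ17} by tuning the duration of a rotation and in~\cite{ACM19} by local moves; our correction step is in the same spirit. Induction from the diffusive scale up to the unit scale is central to~\cite{AV25}. Mailybaev and Raibekas~\cite{MR23} study discrete models in which the evolution at one scale is composed from copies of the evolution at the next. Our one stability estimate is the usual energy comparison of diffusive and non-diffusive solutions, as in~\cite{CKRZ08,DEIJ22}.

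\subsection{Contributions}

What is new here is the proof, which is simpler in three respects.

First, it needs no perfect mixer. We never follow a transported set through infinitely many scales, because the dissipator calls smaller copies of itself to erase the fine structure it creates. The only geometric input is the one-step Lemma~\ref{lem:shuffle}, which we prove in full, and no quantitative bound on the field it provides is required.

Second, all errors are measured in the operator norm of $L^2(\T^2)$. One energy estimate takes the place of the five stochastic stability lemmas of~\cite{HR25a}. Boundary value problems on cells and local $L^\infty$ bounds do not arise.

Third, there are no exponents to balance. The error is squared at each scale, which gives some algebraic rate, and repeating the flow then gives every algebraic rate, for measure data. The same repetition would also raise the exponent in~\cite{HR25a}, so the arbitrary $\gamma$ in Theorem~\ref{thm:main} is only a by-product.

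We do not study the solution at intermediate times, and we make no claim about the dissipation measure or about the additional phenomena of~\cite{HR25b}.

\subsection{Outline of contents}

Section~\ref{sec:flows} explains the mechanism and constructs the flow. Section~\ref{sec:L2} proves total dissipation in $L^2$, and Section~\ref{sec:universal} deduces Theorem~\ref{thm:main}. The energy estimate is proved in Appendix~\ref{app:stability}, and the regularity of the flow is checked in Appendix~\ref{app:regularity}.

\section{Definition of the flows and outline of the proof}\label{sec:flows}

\begin{definition}
Call $s$ \emph{dyadic} if $s\in\{1,\frac12,\frac14,\dots\}$. The \emph{$s$-cells} are the $s^{-2}$ rectangles of the grid on $\T^2$ with spacing $\sqrt2\,s$ in $x_1$ and $s$ in $x_2$. Let $X_s$ and $Y_s$ average a function over the intervals of this grid in $x_1$ and in $x_2$, respectively. Then $P_s:=X_sY_s$ is the orthogonal projection of $L^2(\T^2)$ onto functions that are constant on $s$-cells. In particular, $P_1f$ is the mean of $f$.
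\end{definition}

\begin{definition}
For a bounded divergence-free field $u$ on $[0,\tau]\times\T^2$ and $\kappa>0$, let $\sol^{u,\kappa}$ be the operator that sends $\theta(0)\in L^2(\T^2)$ to $\theta(\tau)$, where $\theta\in C_tL^2_x\cap L^2_tH^1_x$ solves $\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta$. If $u\in L^\infty_tW^{1,\infty}_x$, let $\sol^{u,0}$ be the corresponding transport operator.
\end{definition}

We write $\|\cdot\|$ for both the norm and the operator norm of $L^2(\T^2)$. It is standard that $\sol^{u,\kappa}$ is a contraction, that it preserves the mean, and that its adjoint is the solution operator of the field $-u(\tau-t,x)$.

\subsection{Heuristic argument}

Divide a cell into $M\times M$ subcells, and suppose we already have a flow that averages over subcells. To average over a row of subcells, we run that flow, then \emph{shuffle} the row so that each subcell sends exactly $1/M$ of its area to every subcell of the row, and then run that flow again. Doing this for rows and then for columns averages over the whole cell. So averaging at one scale costs two shuffles and four calls to the next smaller scale. The number of calls does not depend on $M$, while a $C^\alpha$ field can perform each call faster by a factor $M^{1-\alpha}$. For large $M$ the infinite recursion therefore fits into finite time.

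Two things remain. The recursion has no bottom, so diffusion must start it. For this we insert pauses: at the scale where diffusion during a pause blurs subcells but not cells, the pauses do the averaging in place of the smaller flows. Also, four calls multiply the error by four. To counter this we run the whole procedure twice. If $W=P+E$, where $P$ is the cell average, and $W$ moves almost no mass between cells, then $PE\approx EP\approx0$ and $W^2\approx P+E^2$. Errors are thus squared as we go up in scale.

\subsection{Constructing the shuffle}

Let $M\geq2$ be an integer. Put $Q:=(-\frac12,\frac12)^2$ and $q_i:=\frac iM-\frac12$, and cut $Q$ into the vertical strips $K_i:=\{z\in Q:q_{i-1}<z_1<q_i\}$, $1\leq i\leq M$.

\begin{lemma}\label{lem:shuffle}
There is a divergence-free field $b\in C^\infty([0,1],W^{1,\infty}(Q))$, compactly supported in $(0,1)\times Q$, whose time-one flow map $\Phi$ satisfies
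\[
|\Phi(K_i)\cap K_j|=M^{-2}\qquad\text{for all }1\leq i,j\leq M.
\]
\end{lemma}

The quarter turn $R(z_1,z_2):=(-z_2,z_1)$ has this property. We realize it outside a thin boundary layer and repair the resulting error with small vortices.

\begin{proof}
Set $\omega(r):=\max(1-3Mr,0)$, $m:=\int_0^\infty\omega(r)\,r\,dr=\frac1{54M^2}$, $\eps:=\frac m4$, and $Q_\eps:=[-\frac12+\eps,\frac12-\eps]^2$.

\emph{Step 1: the quarter turn.} Choose an even $p$ with $r_*:=2^{1/p}(\frac12-\eps)<\frac12$, and let $|z|_p:=(z_1^p+z_2^p)^{1/p}$. The field $\nabla^\perp|z|_p^2$ is smooth and nonzero away from the origin and homogeneous of degree one. Hence it is Lipschitz, and its orbits are the level curves of $|z|_p$. Its flow commutes with dilations and with $R$. At some time $t_*>0$ the flow takes $(1,0)$ to $(0,1)=R(1,0)$. Every nonzero point is reached from $(1,0)$ by flowing and dilating, so the time-$t_*$ map equals $R$ everywhere.

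Take $\chi\in C_c^\infty([0,\frac12))$ equal to $1$ on $[0,r_*]$, and put $b_1:=t_*\chi(|z|_p)\nabla^\perp|z|_p^2$. This field is Lipschitz, divergence-free, and compactly supported in $Q$. Since $|z|_p\leq r_*$ on $Q_\eps$, its time-one map $\Psi$ equals $R$ on $Q_\eps$.

\emph{Step 2: the correction.} Let $E_i:=\{z\in Q:z_1<q_i\}$. By inclusion--exclusion, it is enough to arrange
\begin{equation}\label{eq:cumulative}
|\Phi(E_i)\cap E_j|=ij/M^2\qquad\text{for }1\leq i,j\leq M-1,
\end{equation}
as this identity is automatic when $i$ or $j$ is $0$ or $M$. The map $\Psi$ is a bijection and $RQ_\eps=Q_\eps$, so $\Psi(E_i)$ coincides with $\{z_2<q_i\}$ inside $Q_\eps$. Since $|Q\setminus Q_\eps|\leq4\eps=m$, the numbers
\[
a_{ij}:=\frac1m\Big(\frac{ij}{M^2}-|\Psi(E_i)\cap E_j|\Big),\qquad 1\leq i,j\leq M-1,
\]
lie in $[-1,1]$. The discs $D_{ij}$ of radius $\frac1{3M}$ centered at $z_{ij}:=(q_j,q_i)$ are disjoint and contained in $Q_\eps$. In unit time, the Lipschitz divergence-free field
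\[
b_2(z):=-\sum_{i,j=1}^{M-1}a_{ij}\,\omega(|z-z_{ij}|)\,R(z-z_{ij})
\]
turns the circle of radius $r<\frac1{3M}$ about $z_{ij}$ clockwise through the angle $a_{ij}\omega(r)$. Let $\Phi$ be $\Psi$ followed by this map.

Fix $(i,j)$. Each disc other than $D_{ij}$ lies entirely inside or entirely outside one of the two sets $\Psi(E_i)$ and $E_j$, so its vortex does not change the area of their intersection. In $D_{ij}$, these sets are the lower half and the left half. On the circle of radius $r$, the vortex changes their overlap from an arc of angle $\frac\pi2$ to one of angle $\frac\pi2+a_{ij}\omega(r)$. The area therefore changes by exactly $a_{ij}m$, which gives~\eqref{eq:cumulative}.

Finally, take $b(t,z):=\beta_1(t)b_1(z)+\beta_2(t)b_2(z)$, where $\beta_1\in C_c^\infty((0,\frac12))$ and $\beta_2\in C_c^\infty((\frac12,1))$ have integral one.
\end{proof}

\begin{definition}
Let $M$ be a power of $2$. The $\frac1M$-cells of $\T^2$ form $M$ rows and $M$ columns. Define $v^{\row}$ on $[0,1]\times\T^2$ by pushing $b$ forward to each row under an affine map that takes the strips $K_i$ to the cells of that row. Define $v^{\col}$ in the same way from the columns. Both fields are divergence-free and Lipschitz, and we set
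\[
\Lambda:=\max_{*\in\{\row,\col\}}\int_0^1\|\nabla v^*(t,\cdot)\|_{L^\infty}\,dt.
\]
\end{definition}

\subsection{Constructing the dissipator}

\subsubsection{The recursive flow}

We use three parameters, chosen in the following order. The ratio of time scales $\rho\in(0,2^{-16}]$ is an absolute constant, fixed at the end of Section~\ref{sec:L2}. The ratio of length scales $M$, a power of $2$, and the relative duration $\eta$ of a shuffle satisfy
\begin{equation}\label{eq:parameters}
M^{1-\alpha}\geq2\rho^{-k-1},\qquad\eta:=(Me^\Lambda)^{-2}.
\end{equation}
Define $h$ by $2h+2\rho+\eta=\frac14$, so that $h\in[\frac1{16},\frac18]$, and put
\[
\ell_n:=M^{-n},\qquad\tau_n:=\rho^n.
\]

\begin{definition}\label{def:U}
The interval $[0,1]$ has \emph{generation} $0$. Each interval of generation $n$ has length $\tau_n$ and is cut into four equal blocks. Each block is cut into five consecutive intervals, of the following types and lengths:
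\[
\underbrace{\text{pause}}_{h\tau_n}\quad
\underbrace{\text{generation }n+1}_{\rho\tau_n}\quad
\underbrace{n\text{-shuffle}}_{\eta\tau_n}\quad
\underbrace{\text{generation }n+1}_{\rho\tau_n}\quad
\underbrace{\text{pause}}_{h\tau_n}.
\]
On an $n$-shuffle $[t_0,t_0+\eta\tau_n]$, let
\[
U(t,x):=\frac{\ell_n}{\eta\tau_n}\,v^*\Big(\frac{t-t_0}{\eta\tau_n},\frac x{\ell_n}\Big),
\]
where $*=\row$ in the first and third blocks and $*=\col$ in the second and fourth. At times that belong to no shuffle, let $U:=0$.
\end{definition}

The next lemma is a scaling computation, carried out in Appendix~\ref{app:regularity}.

\begin{lemma}\label{lem:regularity}
The field $U$ is divergence-free, belongs to $C^k([0,1],C^\alpha(\T^2))$, and vanishes for $t$ near $0$ and near $1$.
\end{lemma}

The field $V$ of Theorem~\ref{thm:main} will consist of finitely many copies of $U$. The main work is the following $L^2$ statement.

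\begin{theorem}\label{thm:L2}
If $\rho$ is a sufficiently small absolute constant, then there are $C,c>0$, depending on $M$, such that $\|\sol^{U,\kappa}-P_1\|\leq C\kappa^c$ for all $\kappa>0$.
\end{theorem}

\subsubsection{Sketch of the proof of Theorem~\ref{thm:L2}}

We estimate the distance $e_n$ between $P_{\ell_n}$ and the solution operator across an interval of generation $n$. Proposition~\ref{prop:leak} shows that the transfer of mass between cells obeys the same bound as under pure diffusion. Proposition~\ref{prop:square} uses this to bound $e_n$ by $32e_{n+1}^2$ plus a small remainder. Proposition~\ref{prop:start} starts this recursion at a generation $N$ of order $\log\kappa^{-1}$. From there our bound on the error halves at each generation, so $e_0\leq2^{-N}$.

\section{Total dissipation of square-integrable data}\label{sec:L2}

In this section and in Appendix~\ref{app:stability}, the letter $C$ denotes absolute constants. In particular, they do not depend on $\rho$, $M$, $\kappa$, or $n$. Fix $\kappa>0$, and let
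\[
r_n:=\sqrt{\kappa\tau_n},\qquad\lambda_n:=r_n/\ell_n
\]
be the diffusion length of generation $n$ and its ratio to the cell size.

Up to translation in time, $U$ is the same on all intervals of generation $n$. Let $T_n$ be the solution operator across such an interval, $H_n:=e^{h\kappa\tau_n\Delta}$ the one across any of its pauses, and $S_n^{\row},S_n^{\col}$ those across its $n$-shuffles. Definition~\ref{def:U} says that
\begin{equation}\label{eq:recursion}
T_n=W_n^2,\qquad W_n:=B_n^{\col}B_n^{\row},\qquad B_n^*:=H_nT_{n+1}S_n^*T_{n+1}H_n.
\end{equation}

Let $\bar S_n^*$ be the transport operator across an $n$-shuffle. The flow of the shuffle maps each $\ell_n$-cell to itself, so
\begin{equation}\label{eq:local}
\bar S_n^*P_s=P_s\bar S_n^*=P_s\qquad\text{for dyadic }s\geq\ell_n.
\end{equation}
Within each $\ell_n$-cell, by Lemma~\ref{lem:shuffle}, the flow distributes every $\ell_{n+1}$-cell equally among the $M$ cells of its row or column. Testing on indicators of $\ell_{n+1}$-cells gives
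\begin{equation}\label{eq:exact}
P_{\ell_{n+1}}\bar S_n^{\row}P_{\ell_{n+1}}=X_{\ell_n}Y_{\ell_{n+1}},\qquad
P_{\ell_{n+1}}\bar S_n^{\col}P_{\ell_{n+1}}=X_{\ell_{n+1}}Y_{\ell_n}.
\end{equation}

We control the effect of diffusion with the following lemma, proved in Appendix~\ref{app:stability}.

\begin{lemma}\label{lem:stability}
Let $u\in L^\infty_{t,x}$ and $w\in L^\infty_tW^{1,\infty}_x$ be divergence-free on $[0,\tau]\times\T^2$, and set
\[
D:=\sol^{u,\kappa}-\sol^{w,0},\qquad
\delta:=\exp\Big(\int_0^\tau\|\nabla w(t,\cdot)\|_{L^\infty}\,dt\Big)\big(\sqrt{\kappa\tau}+\tau\|u-w\|_{L^\infty}\big).
\]
Then $\|DP_s\|+\|P_sD\|\leq C(\delta/s)^{1/2}$ for every dyadic $s$.
\end{lemma}

Define the \emph{leakage} of an operator $A$ through the grid of $s$-cells by
\[
\leak_s(A):=\|(A-I)P_s\|+\|P_s(A-I)\|.
\]
If $A$ and $A'$ are contractions, then $\leak_s(AA')\leq\leak_s(A)+\leak_s(A')$, because
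\[
AA'-I=A(A'-I)+(A-I)=(A-I)A'+(A'-I).
\]
Apply Lemma~\ref{lem:stability} with $u=w=U$ on a pause, where $\delta\leq r_n$, and on an $n$-shuffle, where $\delta\leq e^\Lambda\sqrt\eta\,r_n=r_n/M$. For every dyadic $s$ we get
\begin{equation}\label{eq:pieces}
\leak_s(H_n)\leq C\Big(\frac{r_n}s\Big)^{1/2},\qquad
\|(S_n^*-\bar S_n^*)P_s\|+\|P_s(S_n^*-\bar S_n^*)\|\leq C\Big(\frac{r_n}{Ms}\Big)^{1/2}.
\end{equation}
The choice of $\eta$ has removed $\Lambda$ from the estimates, which is why Lemma~\ref{lem:shuffle} need not be quantitative.

\begin{proposition}\label{prop:leak}
For every $n\geq0$ and every dyadic $s\geq\ell_n$,
\[
\leak_s(T_n)\leq2\leak_s(W_n)\leq C(r_n/s)^{1/2}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:local} and~\eqref{eq:pieces}, both $H_n$ and $S_n^*$ have leakage at most $C(r_n/s)^{1/2}$. Subadditivity and~\eqref{eq:recursion} give
\[
\leak_s(T_n)\leq2\leak_s(W_n)\leq C(r_n/s)^{1/2}+8\leak_s(T_{n+1}).
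\]
The same holds for all later generations, and $r_{n+1}=\rho^{1/2}r_n$. Hence, for every $j\geq1$,
\[
2\leak_s(W_n)\leq C(r_n/s)^{1/2}\sum_{i=0}^{j-1}(8\rho^{1/4})^i+8^j\leak_s(T_{n+j}).
\]
Since $8\rho^{1/4}\leq\frac12$, the sum is at most $2$. Lemma~\ref{lem:stability} with $u=U$ and $w=0$ bounds $\leak_s(T_{n+j})$ by $Cs^{-1/2}(r_{n+j}+\tau_{n+j}\|U\|_{L^\infty})^{1/2}$. This is $O(\rho^{j/4})$ as $j\to\infty$ with everything else fixed, so the last term tends to zero.
\end{proof}

We now introduce the error of generation $n$, and the error of generation $n+1$ as seen through an adjacent pause:
\[
e_n:=\|T_n-P_{\ell_n}\|,\qquad
d_n:=\max\big\{\|(T_{n+1}-P_{\ell_{n+1}})H_n\|,\ \|H_n(T_{n+1}-P_{\ell_{n+1}})\|\big\}.
\]
Since $H_n$ is a contraction, $d_n\leq e_{n+1}$. The next proposition is the squaring step.

\begin{proposition}\label{prop:square}
If $\lambda_n\leq1$, then $e_n\leq32d_n^2+C\lambda_n^{1/2}$.
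\end{proposition}

\begin{proof}
We drop the index $n$ and use primes for generation $n+1$, writing $P=XY$ for $P_{\ell_n}$ and $P'=X'Y'$ for $P_{\ell_{n+1}}$. For either kind of block,
\[
B^*-HP'\bar S^*P'H=H(T'-P')S^*T'H+HP'S^*(T'-P')H+HP'(S^*-\bar S^*)P'H.
\]
By~\eqref{eq:pieces} with $s=\ell_n/M$, the right side has norm at most $2d+C\lambda^{1/2}$. Write $H=H_XH_Y$, where $H_X$ and $H_Y$ are the heat operators in $x_1$ and in $x_2$. Operators acting in different variables commute. So, by~\eqref{eq:exact}, $W$ is within $4d+C\lambda^{1/2}$ of
\begin{equation}\label{eq:product}
(HX'YH)(HXY'H)=(H_XX'H_X^2XH_X)\,(H_YYH_Y^2Y'H_Y).
\end{equation}
Applying the first bound of~\eqref{eq:pieces} to functions of $x_1$ alone, and then using Fubini's theorem, shows that $H_XX$ and $XH_X$ are within $C\lambda^{1/2}$ of $X$. Also $X'X=X$. Absorbing the neighbors of $X$ one at a time, we find that the first factor on the right of~\eqref{eq:product} is within $C\lambda^{1/2}$ of $X$. Likewise, using $YY'=Y$, the second is within $C\lambda^{1/2}$ of $Y$. Thus
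\[
\|W-P\|\leq4d+C\lambda^{1/2}.
\]
Finally, $T-P=W^2-P=(W-P)^2+(W-I)P+P(W-I)$. Proposition~\ref{prop:leak} with $s=\ell_n$ therefore gives
\[
e\leq(4d+C\lambda^{1/2})^2+C\lambda^{1/2}\leq32d^2+C\lambda^{1/2}.\qedhere
\]
\end{proof}

When a pause blurs the cells of the next generation, $d_n$ is small whatever the size of $e_{n+1}$.

\begin{proposition}\label{prop:start}
If $\ell_{n+1}\leq\rho^{1/4}r_n\leq1$, then $d_n\leq C\rho^{1/8}$.
\end{proposition}

\begin{proof}
Take the dyadic $s$ with $\rho^{1/4}r_n\leq s<2\rho^{1/4}r_n$. Then $s\geq\ell_{n+1}$, so $P_{\ell_{n+1}}P_s=P_s$ and
\[
(T_{n+1}-P_{\ell_{n+1}})H_n=(T_{n+1}-I)P_sH_n+(T_{n+1}-P_{\ell_{n+1}})(I-P_s)H_n.
\]
By Proposition~\ref{prop:leak}, the first term has norm at most $C(r_{n+1}/s)^{1/2}\leq C\rho^{1/8}$. For the second, the Poincar\'e inequality on $s$-cells and the bound $\|\nabla e^{t\Delta}f\|\leq t^{-1/2}\|f\|$ give
\[
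\|(I-P_s)H_n\|\leq Cs/r_n\leq C\rho^{1/4}.
\]
The adjoint $H_n(I-P_s)$ has the same norm, so the same decomposition with the factors in reverse order bounds $H_n(T_{n+1}-P_{\ell_{n+1}})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Let $C_0$ be the larger of the absolute constants in Propositions~\ref{prop:square} and~\ref{prop:start}, and fix $\rho\leq2^{-16}$ with $C_0\rho^{1/8}\leq2^{-8}$. We have $\lambda_n=\sqrt\kappa\,\mu^n$, where $\mu:=M\sqrt\rho\geq4$ by~\eqref{eq:parameters}. Since $e_0\leq2$ always, we may assume $\kappa\leq\sqrt\rho$. There is then a largest $N\geq0$ with $\lambda_N\leq\rho^{1/4}$. For $0\leq j\leq N$ we have $\lambda_{N-j}\leq4^{-j}\rho^{1/4}$, and Proposition~\ref{prop:square} gives
\begin{equation}\label{eq:numerical}
e_{N-j}\leq32d_{N-j}^2+2^{-8-j}.
\end{equation}

We claim that $e_{N-j}\leq2^{-7-j}$ for $0\leq j\leq N$. The inequality $\lambda_{N+1}>\rho^{1/4}$ is the same as $\rho^{1/4}r_N>\ell_{N+1}$, and $r_N\leq1$. Thus Proposition~\ref{prop:start} gives $d_N\leq2^{-8}$, and~\eqref{eq:numerical} proves the claim for $j=0$. If $j\geq1$ and the claim holds for $j-1$, then $d_{N-j}\leq e_{N-j+1}\leq2^{-6-j}$, so
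\[
e_{N-j}\leq2^{-7-2j}+2^{-8-j}\leq2^{-7-j}.
\]
This proves the claim. Define $c>0$ by $\mu^{2c}=2$. Since $\sqrt\kappa\,\mu^{N+1}>\rho^{1/4}$,
\[
\|\sol^{U,\kappa}-P_1\|=e_0\leq2^{-(N+1)}=\mu^{-2c(N+1)}\leq(\kappa/\sqrt\rho)^c.\qedhere
\]
\end{proof}

\section{Universal total dissipation}\label{sec:universal}

Heat smoothing takes measures to $L^2$, and $L^2$ to $L^\infty$, at a total cost of $\kappa^{-1}$. Each copy of $U$ gains a factor $\kappa^c$, so finitely many copies make up for this cost. From now on, constants may depend on $\alpha$, $k$, and $\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be as in Theorem~\ref{thm:L2} and choose an integer $J\geq(\gamma+1)/c$. Set
\[
V(t,x):=(J+2)\,U\big((J+2)t-j,x\big)\qquad\text{for }t\in\Big[\frac j{J+2},\frac{j+1}{J+2}\Big],\quad1\leq j\leq J,
\]
and $V:=0$ at all other times. By Lemma~\ref{lem:regularity}, $V$ is divergence-free and lies in $C^k([0,1],C^\alpha(\T^2))$. With $\nu:=\kappa/(J+2)$, rescaling time gives
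\[
\theta^\kappa(1,\cdot)=e^{\nu\Delta}\big(\sol^{U,\nu}\big)^Je^{\nu\Delta}\theta_0.
\]
The heat kernel of $\T^2$ at time $\nu$ has $L^2$ norm at most $C(1+\nu^{-1/2})$. This bounds $e^{\nu\Delta}$ both from $TV$ to $L^2$ and from $L^2$ to $L^\infty$. Every factor preserves the mean, and on mean-zero functions $\sol^{U,\nu}$ has norm at most $\min(1,C\nu^c)$ by Theorem~\ref{thm:L2}. Therefore, for all $\kappa>0$,
\[
\|\theta^\kappa(1,\cdot)\|_{L^\infty}\leq C(1+\kappa^{-1})\min(1,\kappa^{cJ})\|\theta_0\|_{TV}\leq C\kappa^\gamma\|\theta_0\|_{TV}.\qedhere
\]
\end{proof}

\appendix

\section{The stability estimate using the energy method}\label{app:stability}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
First let $g$ be smooth. Let $\theta$ solve the drift-diffusion equation with field $u$, and let $\varphi$ solve the transport equation with field $w$, both with datum $g$. The flow of $w$ preserves area, and Gr\"onwall's inequality bounds its Lipschitz constant and that of its inverse. Hence
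\[
G:=\sup_{t\leq\tau}\|\nabla\varphi(t)\|\leq\exp\Big(\int_0^\tau\|\nabla w\|_{L^\infty}\,dt\Big)\|\nabla g\|.
\]
The difference $\xi:=\theta-\varphi$ vanishes initially and solves $\partial_t\xi+u\cdot\nabla\xi=\kappa\Delta(\xi+\varphi)-(u-w)\cdot\nabla\varphi$. Testing with $\xi$,
\[
\frac12\frac d{dt}\|\xi\|^2\leq-\kappa\|\nabla\xi\|^2+\kappa G\|\nabla\xi\|+\|u-w\|_{L^\infty}G\|\xi\|
\leq\frac\kappa4G^2+\|u-w\|_{L^\infty}G\|\xi\|.
\]
So $Z:=\sup_{t\leq\tau}\|\xi(t)\|$ satisfies $Z^2\leq\frac12\kappa\tau G^2+2\tau\|u-w\|_{L^\infty}GZ$, which implies
\begin{equation}\label{eq:smooth}
\|Dg\|\leq Z\leq2\delta\|\nabla g\|.
\end{equation}

Now let $f$ be constant on $s$-cells. A translation by $y$ along a coordinate axis, with $|y|\leq s$, moves at most a fraction $|y|/s$ of each cell into the adjacent cell. Summing over cells gives $\|f(\cdot+y)-f\|^2\leq4(|y|/s)\|f\|^2$, and this bound is trivial for $|y|>s$. Combining the two directions,
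\[
\|f(\cdot+y)-f\|\leq C(|y|/s)^{1/2}\|f\|\qquad\text{for all }y\in\R^2.
\]
Let $g:=\zeta_\delta*f$, where $\zeta_\delta$ is a standard mollifier at scale $\delta$. Then $g-f$ and $\nabla g$ are the integrals of $f(\cdot-y)-f$ against $\zeta_\delta(y)$ and $\nabla\zeta_\delta(y)$, respectively, so
\[
\|f-g\|+\delta\|\nabla g\|\leq C(\delta/s)^{1/2}\|f\|.
\]
With $\|D\|\leq2$ and~\eqref{eq:smooth}, this yields $\|Df\|\leq2\|f-g\|+2\delta\|\nabla g\|\leq C(\delta/s)^{1/2}\|f\|$, which is the bound on $\|DP_s\|$. The adjoint of $D$ is the same kind of difference for the time-reversed fields, with the same $\delta$. The bound on $\|P_sD\|$ follows.
\end{proof}

\section{Regularity of the vector field}\label{app:regularity}

\begin{proof}[Proof of Lemma~\ref{lem:regularity}]
Let $U_n$ equal $U$ on the $n$-shuffles and $0$ elsewhere, so that $U=\sum_{n\geq0}U_n$. Each $U_n$ is a finite sum of rescaled copies of $v^{\row}$ and $v^{\col}$ with disjoint supports in time. It is thus divergence-free and smooth in time with values in $W^{1,\infty}(\T^2)$. Since $\|\ell_nf(\cdot/\ell_n)\|_{C^\alpha}\leq\ell_n^{1-\alpha}\|f\|_{C^\alpha}$, the choice~\eqref{eq:parameters} gives
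\[
\|U_n\|_{C^k([0,1],C^\alpha)}\leq C\ell_n^{1-\alpha}\tau_n^{-k-1}=C\big(M^{\alpha-1}\rho^{-k-1}\big)^n\leq C2^{-n},
\]
with $C$ independent of $n$. The series therefore converges in $C^k([0,1],C^\alpha(\T^2))$. Lastly, $[0,1]$ begins and ends with a pause, on which $U=0$.
\end{proof}

{\small
\begin{thebibliography}{CKRZ08}

\bibitem[ACM19]{ACM19}
G.~Alberti, G.~Crippa, and A.~L. Mazzucato.
Exponential self-similar mixing by incompressible flows.
\emph{J. Amer. Math. Soc.} 32 (2019), 445--490.

\bibitem[AV25]{AV25}
S.~Armstrong and V.~Vicol.
Anomalous diffusion by fractal homogenization.
\emph{Ann. PDE} 11 (2025), Paper No.~2.

\bibitem[BSW26]{BSW26}
J.~Burczak, L.~Sz\'ekelyhidi, Jr., and B.~Wu.
Scalar anomalous dissipation and optimal regularity via iterated homogenization.
arXiv:2604.13912, 2026.

\bibitem[CCS23]{CCS23}
M.~Colombo, G.~Crippa, and M.~Sorella.
Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence.
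\emph{Ann. PDE} 9 (2023).

\bibitem[CKRZ08]{CKRZ08}
P.~Constantin, A.~Kiselev, L.~Ryzhik, and A.~Zlato\v{s}.
Diffusion and mixing in fluid flow.
\emph{Ann. of Math.} 168 (2008), 643--674.

\bibitem[DEIJ22]{DEIJ22}
T.~D. Drivas, T.~M. Elgindi, G.~Iyer, and I.-J. Jeong.
Anomalous dissipation in passive scalar transport.
\emph{Arch. Ration. Mech. Anal.} 243 (2022), 1151--1180.

\bibitem[Dep03]{Dep03}
N.~Depauw.
Non unicit\'e des solutions born\'ees pour un champ de vecteurs BV en dehors d'un hyperplan.
\emph{C. R. Math. Acad. Sci. Paris} 337 (2003), 249--252.

\bibitem[EL24]{EL24}
T.~M. Elgindi and K.~Liss.
Norm growth, non-uniqueness, and anomalous dissipation in passive scalars.
\emph{Arch. Ration. Mech. Anal.} 248 (2024).

\bibitem[EZ19]{EZ19}
T.~M. Elgindi and A.~Zlato\v{s}.
Universal mixers in all dimensions.
\emph{Adv. Math.} 356 (2019).

\bibitem[FM26]{FM26}
C.~Fefferman and S.~Mayboroda.
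Richardson dispersion, anomalous dissipation, and an Obukhov--Corrsin--Yaglom law for a kinematic model of turbulence.
arXiv:2611.07694, 2026.

\bibitem[HR25a]{HR25a}
E.~Hess-Childs and K.~Rowan.
A universal total anomalous dissipator.
arXiv:2501.18526, 2025.

\bibitem[HR25b]{HR25b}
E.~Hess-Childs and K.~Rowan.
Turbulent and intermittent phenomena in a universal total anomalous dissipator.
arXiv:2508.00115, 2025.

\bibitem[HT23]{HT23}
L.~Huysmans and E.~S. Titi.
Non-uniqueness and inadmissibility of the vanishing viscosity limit of the passive scalar transport equation.
arXiv:2307.00809, 2023.

\bibitem[LLT26]{LLT26}
K.~L. Liss, K.~Luan, and C.~Tan.
Sharpness of the Osgood threshold for anomalous dissipation and non-uniqueness in passive scalar transport.
arXiv:2611.24784, 2026.

\bibitem[MR23]{MR23}
A.~A. Mailybaev and A.~Raibekas.
Spontaneous stochasticity and renormalization group in discrete multi-scale dynamics.
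\emph{Comm. Math. Phys.} 401 (2023).

\bibitem[YZ17]{YZ17}
Y.~Yao and A.~Zlato\v{s}.
Mixing and un-mixing by incompressible flows.
\emph{J. Eur. Math. Soc.} 19 (2017), 1911--1948.

\end{thebibliography}
}

\end{document}
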